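\documentclass[preprint,11pt,authoryear]{elsarticle}
\usepackage{amssymb,amsmath}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal L}
\newcommand{\Su}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\begin{frontmatter}

\title{Establishment in generalized urn models: an exact criterion for two-player games and an uncomputable threshold for three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized urn models describe founding populations whose birth and death rates depend on the frequencies of the types present. The basic question about them is whether the population can escape extinction. We settle this question for replicator processes, in which individuals interact in pairs, for every payoff matrix and any number of strategies. Survival has positive probability if and only if the growth rate is positive at some equilibrium of the replicator equation, stable or not. Extinction is certain in the critical case. The largest equilibrium growth rate is also the largest possible growth rate of the population, and it is attained with positive probability. Deciding the criterion is NP-complete. When individuals interact in triples, no effective criterion exists: every left-computable number in $(0,1)$ is the critical harvesting rate of such a process with rational coefficients. In particular, there is a single model whose extinction threshold is not computable.
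\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Can a handful of colonists found a lasting population? If individuals live and reproduce independently, there is an exact answer: an irreducible multitype branching process in continuous time can survive if and only if the Perron eigenvalue of its mean generator is positive \citep{AN}. A similar criterion holds for two-sex populations with a superadditive mating function \citep{FVZ}. Both results use monotonicity, in the sense that additional individuals never do harm. Monotonicity is lost as soon as one type can exploit another. The frequencies of the types may then cycle or fluctuate chaotically, and the growth rate of the population may change sign forever.

The generalized urn models of \citet{Sch01} were designed for such populations. Their principal example is the replicator process, in which births and deaths result from a game played by random pairs of individuals. Three increasingly general conditions are known to give survival with positive probability. \citet{Sch01} required expected growth at every composition of the population. \citet{BST} required it only on an attainable attractor of the mean limit ordinary differential equation (ODE). \citet{FS} required only positive time averages of the growth rate near such an attractor. The last two papers also show that a growing population cannot converge to certain sets with negative growth. These results do not determine which populations can establish. The apparent obstacle is that one would have to know all the possible limit sets, and these have not been classified even for replicator equations.

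Here we solve the establishment problem for replicator processes without such a classification. The part of the Perron eigenvalue is played by the largest growth rate $\lambda$ at an equilibrium: the population can establish if and only if $\lambda>0$ (Theorem~\ref{thm:criterion}). Stability plays no role in this criterion. The reason is that a smallest set of types whose equilibrium achieves $\lambda$ always coexists when left to itself. When such a set survives, a weighted geometric mean of its abundances satisfies a limit theorem of Kesten--Stigum type, whatever the frequency dynamics (Theorem~\ref{thm:growth}).

We then show that two is the largest group size for which the problem can be solved. For interactions among three individuals, we construct a model with rational coefficients whose critical harvesting rate is an uncomputable number (Theorem~\ref{thm:three}). Hence no algorithm decides establishment for generalized urn models.

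Both results have deterministic relatives. The condition $\lambda<0$ characterizes the B-matrices of \citet[Section 15.2]{HS}, which govern the boundedness of Lotka--Volterra equations. In the language of linear complementarity, $\lambda\le0$ says that the negative of the fitness matrix is semimonotone \citep{CPS}. Stability is undecidable for polynomial ODEs \citep{Korda,SLL}, and also for constrained walks whose transition rule changes abruptly at the boundary of the orthant \citep{Gam}. Theorem~\ref{thm:three} concerns smooth rates and individuals who are all subject to random birth and death. Its threshold differs from the stability threshold of the ODE (Remark~\ref{rem:ode}).

Section~\ref{sec:models} defines the models and recalls the result of \citet{FS} for replicator processes. Section~\ref{sec:main} states and proves the main theorems. Section~\ref{sec:app} applies them to hypercycles and symmetric games, and shows that the two-player criterion is NP-complete. The probabilistic estimates are proved in the Appendix.

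\section{Generalized Urn Models}\label{sec:models}

\subsection{The Urn Models}

The state of a population with $k$ types is a vector $z\in\Z_+^k$. We write $|\cdot|$ for the $\ell^1$ norm, $\|\cdot\|$ for the Euclidean norm, $e_1,\dots,e_k$ for the standard basis and $\one$ for a vector of ones. For $z\neq0$, the frequency vector $x=z/|z|$ belongs to the unit simplex $S$ of $\R^k$. For a non-empty set of types $J$, put
\[
S_J=\{x\in S:\supp x\subset J\},\quad S_J^\circ=\{x\in S:\supp x=J\},\quad \partial S_J=S_J\setminus S_J^\circ .
\]

Let $Z(t)$ be a continuous-time Markov chain on $\Z_+^k$ that jumps from $z$ to $z+w$ at rate $q(z,w)$. Its initial state is deterministic and non-zero. We denote its generator by $\LL$ and its filtration by $(\mathcal F_t)$, and we set $X(t)=Z(t)/|Z(t)|$ while $Z(t)\ne0$. We assume that there are an integer $m\geq1$, constants $c,C>0$ and a smooth map $r:S\to\R^k$ such that, for all $i$ and $z$:
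\begin{list}{}{}
\item (H1) $q(z,w)=0$ if $|w|>m$, and $\sum_{w:\,w_i\neq0}q(z,w)\le Cz_i$.
\item (H2) $q(z,e_i)\ge cz_i$ and $q(z,-e_i)\ge cz_i$.
\item (H3) $|\sum_w q(z,w)w_i-z_ir_i(x)|\le C$ if $z\ne0$.
\end{list}
By (H1), the chain does not explode and a lost type never returns; there is no mutation. By (H2), any individual can give birth or die on its own. We call $r_i$ the \emph{fitness} of type $i$. The set of surviving types is
\[
\Su=\{i: Z_i(t)>0\mbox{ for all }t\ge0\},
\]
and we say that the population \emph{can establish} if $\P[\Su\ne\emptyset]>0$. \emph{Harvesting} at rate $h\geq0$ means adding $hz_i$ to $q(z,-e_i)$ for every $i$.

\paragraph{Replicator processes} Suppose that individuals give birth and die spontaneously at positive rates depending on their type. In addition, each ordered pair of individuals meets at rate $\nu/|z|$. At a meeting, each participant may die or produce a bounded number of offspring of its own type, with a joint law depending only on the two types. Then there are non-negative matrices $W^+$ and $W^-$ such that, for both signs and all $z\neq0$,
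\begin{list}{}{}
\item (H4) $(z_i-1)(W^\pm x)_i\le\sum_w q(z,w)\,w_i^\pm\le z_i(W^\pm x)_i$,
\end{list}
where $w_i^\pm=\max\{\pm w_i,0\}$. The factor $z_i-1$ allows for the exclusion of meetings with oneself. We call any chain satisfying (H1), (H2) and (H4) a \emph{replicator process}. It satisfies (H3) with $r(x)=Wx$, where $W=W^+-W^-$ is the \emph{fitness matrix}. In the model of \citet{FS}, the spontaneous rates are $b,d>0$, and an $i$-player meeting a $j$-player gives birth with probability $b_{ij}$ and dies with probability $d_{ij}$. Thus
\begin{equation}\label{eq:FSW}
W_{ij}=b-d+2\nu(b_{ij}-d_{ij}).
\end{equation}

\paragraph{Three-player processes} Now let each individual's fate depend on two partners drawn with replacement from the population. The only jumps are single births and deaths, with rates
\[
q(z,e_i)=z_i\sum_{j,l}b_{ijl}x_jx_l,\qquad q(z,-e_i)=z_i\sum_{j,l}d_{ijl}x_jx_l,
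\]
where all coefficients are positive. Assumptions (H1)--(H3) hold. Since $\sum_ix_i=1$, any polynomials of degree at most two can occur as the fitnesses.

For both of these encounter models, the jump chain of $Z$ is a generalized urn process in the sense of \citet{Sch01}, and it has the same set $\Su$.

\subsection{Mean Limit ODEs}

Large populations approximately follow $\dot z_i=z_ir_i(x)$, whose flow we denote by $\phi_t$. The frequencies then solve the mean limit ODE
\begin{equation}\label{eq:ode}
\dot x_i=g_i(x):=x_i\big(r_i(x)-f(x)\big),\qquad f(x):=\sum_ix_ir_i(x),
\end{equation}
whose flow we denote by $x.t$. The function $f$ is the \emph{growth rate}, since $\frac{d}{dt}\log|\phi_t(z)|=f(x.t)$. For a replicator process, $f(x)=x^TWx$ and \eqref{eq:ode} is the replicator equation. In this notation, the earlier result on replicator processes reads as follows. We quote it for comparison and do not use it in the proofs.

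\begin{theorem}[Faure and Schreiber, 2015]\label{thm:FS}
Consider the model \eqref{eq:FSW} with all types initially present. Suppose that for some $J$ there are an equilibrium $\hat x\in S_J^\circ$ with $f(\hat x)>0$ and a vector $p\in S_J^\circ$ with $p^TWx>f(x)$ at every equilibrium $x\in\partial S_J$. Then, with positive probability, the population survives and $X(t)$ approaches a compact subset of $S_J^\circ$.
\end{theorem}

\section{Main results}\label{sec:main}

Let $W_J$ be the principal submatrix of $W$ indexed by $J$, and define
\[
\val(J)=\max_{x\in S_J}\min_{i\in J}(Wx)_i,\qquad
\lambda(I)=\max_{\emptyset\ne J\subset I}\val(J).
\]
Thus $\val(J)$ is the value of the zero-sum game with matrix $W_J$. Our first result says that the sign of $\lambda$ decides establishment.

\begin{theorem}[Exact criterion for two players]\label{thm:criterion}
Let $Z$ be a replicator process and let $I=\supp Z(0)$. The population can establish if and only if $\lambda(I)>0$. Moreover,
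\[
\lambda(I)=\max\{x^TWx:\ x\in S_I\mbox{ is an equilibrium of \eqref{eq:ode}}\}.
\]
\end{theorem}

Harvesting at rate $h$ subtracts $h$ from every entry of $W$. So the harvested population can establish exactly when $h<\lambda(I)$, and this threshold is rational if $W$ is. Establishment may require the early loss of harmful types.

To describe what happens after establishment, call a non-empty set $J$ a \emph{core} if $\lambda(J')<\lambda(J)$ for every non-empty $J'\subsetneq J$. Every $I$ contains a core $J$ with $\lambda(J)=\lambda(I)$: take a minimal subset with this value. We show in Lemma~\ref{lem:core} that a core has unique vectors $\hat x,p\in S_J^\circ$ such that
\begin{equation}\label{eq:equalize}
W_J\hat x=\lambda(J)\one,\qquad p^TW_J=\lambda(J)\one^T .
\end{equation}
They replace the right and left Perron vectors of a branching process.

\begin{theorem}[Growth of established populations]\label{thm:growth}
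Let $Z$ be a replicator process and let $\emptyset\ne J\subset\supp Z(0)$.
\begin{enumerate}
\item[(i)] If $\P[\Su=J]>0$, then $\val(J)>0$. The converse holds if $J$ is a core.
\item[(ii)] Almost surely on $\{\Su=J\}$, we have $\limsup_{t\to\infty}t^{-1}\log|Z(t)|\le\lambda(J)$. The lower limit is positive if $W_J$ is invertible.
\item[(iii)] Let $J$ be a core. Almost surely on $\{\Su=J\}$, the quantity
\[
e^{-\lambda(J)t}\prod_{i\in J}Z_i(t)^{p_i}
\]
converges to a limit in $(0,\infty)$. Moreover, $\log Z_i(t)=\lambda(J)t+O(1)$ for $i\in J$, and $t^{-1}\int_0^tX(s)\,ds=\hat x+O(1/t)$.
\end{enumerate}
\end{theorem}

The situation for three players is entirely different. A real number is \emph{left-computable} if the set of smaller rationals is recursively enumerable.

\begin{theorem}[Uncomputable thresholds for three players]\label{thm:three}
For every left-computable $\Omega\in(0,1)$ there is a three-player process with rational coefficients that has the following property. If all types are initially present and the population is harvested at rate $h\ge0$, then it can establish if and only if $h<\Omega$.
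\end{theorem}

If $H\subset\{1,2,\dots\}$ is the halting set, then $\Omega=\sum_{n\in H}4^{-n}$ is left-computable but not computable \citep{Spe}. For the corresponding model, no algorithm decides from a rational $h$ whether the population can establish, and none approximates the threshold to arbitrary prescribed accuracy. In particular, establishment in three-player processes cannot be characterized by finitely many polynomial inequalities with rational coefficients.

Section~\ref{sec:key} collects the estimates common to all the proofs. Theorems~\ref{thm:criterion} and~\ref{thm:growth} are proved in Section~\ref{sec:two}, and Theorem~\ref{thm:three} in Section~\ref{sec:three}.

\subsection{Key estimates}\label{sec:key}

Here we assume only (H1)--(H3). The proofs are in the Appendix. Invariant and ergodic measures are always probability measures, and refer to the flow of \eqref{eq:ode}. The first lemma is standard in permanence theory \citep{Sch00}. The last assertion of the second is a version of a result of \citet{BS}.

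\begin{lemma}\label{lem:erg}
If $\m$ is ergodic, then $\m(S_J^\circ)=1$ for some $J$, and $\int r_i\,d\m=\int f\,d\m$ for all $i\in J$.
\end{lemma}

\begin{lemma}\label{lem:path}
The following hold almost surely.
\begin{enumerate}
\item[(i)] If $i\in\Su$, then $Z_i(t)\to\infty$ and
\[
E_i(t):=\log Z_i(t)-\int_0^tr_i(X(s))\,ds=o(t).
\]
If also $\int_0^\infty dt/Z_i(t)<\infty$, then $E_i(t)$ has a finite limit.
\item[(ii)] If $\Su\ne\emptyset$, then $\log|Z(t)|=\int_0^tf(X(s))\,ds+o(t)$, and every weak limit point of the occupation measures $t^{-1}\int_0^t\delta_{X(s)}ds$ is invariant.
\end{enumerate}
\end{lemma}

The next estimate compares $Z$ with the flow on a logarithmic scale, so it remains valid when some frequencies are small. Given $T>0$, define on the event $\{Z(nT)\ne0\}$
\[
\Delta_n=\sup_{0\le t\le T}\ \max_{i\in\supp Z(nT)}\big|\log(Z_i(nT+t)\vee1)-\log\phi_t(Z(nT))_i\big| .
\]

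\begin{lemma}\label{lem:track}
There is a constant $C_T$ such that, on this event,
\[
\E[\Delta_n^2\mid\mathcal F_{nT}]\le \frac{C_T}{\min\{Z_i(nT): i\in\supp Z(nT)\}} .
\]
\end{lemma}

From this we obtain a sufficient condition for survival. Its proof follows the block scheme of \citet{BST} and \citet{FS}, but it does not require an attractor.

\begin{proposition}\label{prop:survive}
Let $J\subset\supp Z(0)$, let $O$ be open in $S_J^\circ$, and let $V,\varphi:O\to\R$ be locally Lipschitz. Put $\Lambda(z)=\log|z|+\varphi(z/|z|)$. Assume that $\mathcal K=\{x\in O:V(x)\le V_1\}$ is compact for some $V_1>\inf V$. Assume also that there are $T,\lambda_0>0$ such that
\[
x.T\in O,\qquad V(x.T)\le V(x),\qquad \Lambda(\phi_T(z))\ge\Lambda(z)+2\lambda_0
\]
whenever $z\in\R_+^k$ and $x=z/|z|\in\mathcal K$. Then $\P[\Su=J]>0$.
\end{proposition}

The last estimate is used only for Theorem~\ref{thm:three}. It says that six neutral types never become equally frequent in the limit, however irregularly the population grows.

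\begin{lemma}\label{lem:neutral}
Suppose that types $1,\dots,6$ of a three-player process have the same per capita birth rate and the same per capita death rate. Put $N=Z_1+\dots+Z_6$ and $\eta=(Z_j/N-1/6)_{1\le j\le6}$. Almost surely on $\{N(t)\to\infty\}$, the vector $\eta(t)$ converges to a non-zero limit.
\end{lemma}

\subsection{Proof of Theorems~\ref{thm:criterion} and \ref{thm:growth}}\label{sec:two}

We begin with three deterministic facts. The first is close to the theory of completely mixed games of \citet{Kap}.

\begin{lemma}\label{lem:core}
If $J$ is a core, then $\val(J)=\lambda(J)$, and \eqref{eq:equalize} has a unique solution $\hat x,p\in S_J$. Both vectors belong to $S_J^\circ$.
\end{lemma}

\noindent{\bfseries Proof.} The first assertion follows from the definition. Put $M=W_J-\lambda(J)\one\one^T$. We claim that
\begin{equation}\label{eq:star}
\mbox{no non-zero $y$ on the boundary of $\R_+^J$ satisfies $My\ge0$.}
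\end{equation}
Indeed, the support $J'\subsetneq J$ of such a $y$ would have $\val(J')\ge\lambda(J)$.

The minimax theorem gives $\hat x,p\in S_J$ with $M\hat x\ge0$ and $p^TM\le0$. By \eqref{eq:star}, $\hat x\in S_J^\circ$. Since $p^TM\hat x=0$, it follows that $p^TM=0$, so $M$ is singular. If some $y\in\ker M$ were not a multiple of $\hat x$, the line $\hat x+\R y$ would contain a point contradicting \eqref{eq:star}. Hence $\ker M=\R\hat x$ and the range of $M$ is $p^\perp$. This proves \eqref{eq:equalize} and uniqueness. Finally, if $p_i=0$ for some $i\in J$, then $My=e_i$ for some $y$, and the line $y+\R\hat x$ contains a point contradicting \eqref{eq:star}. \qed

\begin{lemma}\label{lem:max}
Every invariant measure $\m$ on $S_I$ satisfies $\int f\,d\m\le\lambda(I)$.
\end{lemma}

\noindent{\bfseries Proof.} By ergodic decomposition, we may assume that $\m$ is ergodic. Let $J\subset I$ be given by Lemma~\ref{lem:erg}, and put $\bar x=\int x\,d\m\in S_J$. By linearity, $(W\bar x)_i=\int f\,d\m$ for all $i\in J$. Hence $\int f\,d\m\le\val(J)$. \qed

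\medskip
The next lemma shows that a core is permanent. It uses an average Lyapunov function, as in \citet{Jan}.

\begin{lemma}\label{lem:perm}
Let $J$ be a core and put $V(x)=-\sum_{i\in J}p_i\log x_i$ on $S_J^\circ$. There are $T>0$ and $V_0\ge\min V$ such that
\begin{equation}\label{eq:perm}
V(x.T)\le\max\{V(x)-1,\,V_0\}\quad\mbox{for all }x\in S_J^\circ .
\end{equation}
\end{lemma}

\noindent{\bfseries Proof.} This is trivial for a singleton. In general, \eqref{eq:equalize} gives $\frac{d}{dt}V(x.t)=f(x.t)-\lambda(J)$. By Lemma~\ref{lem:max} and the definition of a core, every invariant measure on $\partial S_J$ has $\int f\,d\m<\lambda(J)$. Therefore, for some $T$,
\[
\int_0^T\big(f(x.t)-\lambda(J)\big)dt<-1\quad\mbox{for all }x\in\partial S_J .
\]
Otherwise, a limit of occupation measures of longer and longer orbit segments in $\partial S_J$ would be invariant with $\int f\,d\m\ge\lambda(J)$. By continuity the inequality holds near $\partial S_J$, hence wherever $V$ exceeds some constant. Elsewhere $V(x.T)$ is bounded, because $f$ is bounded. \qed

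\medskip
\noindent{\bfseries Proof of Theorem~\ref{thm:growth}(i).} Suppose that $\val(J)\le0$. By the minimax theorem there is $p\in S_J$ with $p^TWx\le0$ for all $x\in S_J$. Put $\psi(n)=\sum_{j=1}^{n-1}1/j$ for $n\ge1$. For $z_i>m$ and $|w_i|\le m$,
\[
\psi(z_i+w_i)-\psi(z_i)\le\frac{w_i^+}{z_i}-\frac{w_i^-}{z_i-1}.
\]
So (H4) gives $\LL\psi(z_i)\le(Wx)_i$. The absence of an error term here is what settles the critical case. Let $\mathcal D$ be the set of states with support $J$ and $z_i>m$ for all $i\in J$. Started in $\mathcal D$ and stopped on leaving it, $\sum_{i\in J}p_i\psi(Z_i(t))$ is a non-negative supermartingale. It is therefore almost surely bounded. On $\{\Su=J\}$, however, Lemma~\ref{lem:path} shows that $Z$ stays in $\mathcal D$ after some integer time and that this sum tends to infinity. The Markov property at integer times gives $\P[\Su=J]=0$.

Conversely, let $J$ be a core with $\val(J)=\lambda(J)>0$. Take $p$ from \eqref{eq:equalize} and $V,V_0,T$ from Lemma~\ref{lem:perm}. Apply Proposition~\ref{prop:survive} on $O=S_J^\circ$ to the function $\max\{V,V_0\}$, with $V_1=V_0+1$ and $\varphi=-V$. Then $\Lambda(z)=\sum_{i\in J}p_i\log z_i$, which increases along $\phi_t$ at the constant rate $\lambda(J)$. The other hypotheses follow from \eqref{eq:perm} and $p\in S_J^\circ$. Hence $\P[\Su=J]>0$. \qed

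\medskip
\noindent{\bfseries Proof of Theorem~\ref{thm:growth}(ii).} On $\{\Su=J\}$ we have $X(t)\in S_J^\circ$ for large $t$. The upper bound follows from Lemmas~\ref{lem:path}(ii) and~\ref{lem:max}. If $W_J$ is invertible, choose $y\in\R^J$ with $y^TW_J=\one^T$. By Lemma~\ref{lem:path}(i),
\[
t+o(t)=\sum_{i\in J}y_i\log Z_i(t)\le|y|\log|Z(t)|,
\]
which gives the lower bound. \qed

\medskip
\noindent{\bfseries Proof of Theorem~\ref{thm:growth}(iii).} By (i) we may assume that $\lambda:=\lambda(J)>0$. We work on $\{\Su=J\}$. By \eqref{eq:equalize}, the difference
\[
\sum_{i\in J}p_i\log Z_i(t)-\lambda t-\sum_{i\in J}p_iE_i(t)
\]
is eventually constant. So $\sum_ip_i\log Z_i(t)=\lambda t+o(t)$. By (ii), $\log Z_i(t)\le\lambda t+o(t)$ for each $i\in J$. Since all $p_i$ are positive, we get $\log Z_i(t)=\lambda t+o(t)$. By Lemma~\ref{lem:path}(i), each $E_i(t)$ now converges. This proves the first assertion.

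Take $T$ from Lemma~\ref{lem:perm}. Lemma~\ref{lem:track} gives $\sum_n\E[\Delta_n^2\mid\mathcal F_{nT}]<\infty$, so $\Delta_n\to0$ by the conditional Borel--Cantelli lemma. For large $n$, \eqref{eq:perm} yields
\[
V(X((n+1)T))\le\max\{V(X(nT))-1,V_0\}+2\Delta_n .
\]
Hence $V(X(nT))$ is bounded. So is $V(X(t))$, because $V$ has bounded derivative along the flow. Thus the frequencies $X_i(t)$, $i\in J$, stay away from zero. Since $\log|Z|=\sum_ip_i\log Z_i+V(X)$, we obtain $\log Z_i(t)=\lambda t+O(1)$. It follows that $\int_0^t((WX(s))_i-\lambda)\,ds$ is bounded for $i\in J$. The matrix $M$ in Lemma~\ref{lem:core} is injective on vectors with zero sum, so $\int_0^t(X(s)-\hat x)\,ds$ is bounded. \qed

\medskip
\noindent{\bfseries Proof of Theorem~\ref{thm:criterion}.} If $\lambda(I)\le0$, then $\P[\Su=J]=0$ for every non-empty $J\subset I$ by Theorem~\ref{thm:growth}(i). For the remaining assertions, choose a core $J\subset I$ with $\lambda(J)=\lambda(I)$. If $\lambda(I)>0$, then $\P[\Su=J]>0$ by Theorem~\ref{thm:growth}(i). Whatever the sign of $\lambda(I)$, the point $\hat x$ in \eqref{eq:equalize} is an equilibrium with $f(\hat x)=\lambda(I)$. By Lemma~\ref{lem:max}, no equilibrium in $S_I$ has a larger growth rate. \qed

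\subsection{Proof of Theorem~\ref{thm:three}}\label{sec:three}

The composition of the population will encode a proposed growth rate $\mu$, together with a proposed Diophantine certificate that $\mu<\Omega$. Resonance in a system of forced oscillators checks that the certificate consists of integers. If the check fails, the population collapses. The check is uninformative in one degenerate limit, and genetic drift keeps the population away from that limit.

Encoding Diophantine equations in analysis goes back to \citet{Ric}. The use of monomials as new variables in Step 2 is adapted from \citet{Bre}.

\paragraph{Step 1: an oscillator that checks certificates}
The set
\[
\mathcal E=\{(n_1,n_2)\in\Z_+^2:\ n_1+1<\Omega n_2\}
\]
is recursively enumerable. By the Davis--Putnam--Robinson--Matiyasevich theorem \citep{Mat}, every such set is a coordinate projection of the set of non-negative integer zeros of an integer polynomial. Square this polynomial. For each of its variables, add the square of the difference between that variable and a sum of four squares of new variables. By Lagrange's theorem, we obtain an integer polynomial $P$, in $l$ variables and of degree $L\geq1$, with two properties:
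\begin{itemize}
\item every zero $n\in\Z^l$ of $P$ has $(n_1,n_2)\in\mathcal E$;
\item every element of $\mathcal E$ extends to a zero of $P$ in $\Z_+^l$.
\end{itemize}

Consider variables $\zeta,\chi\in\mathbb C$, $u\in\mathbb C^l$, $a\in\R^l$ and $\tau\in\R$, and put
\[
s=1-|\zeta|^2,\qquad\kappa=s^{2L},\qquad\mu=\operatorname{Re}\chi .
\]
For $s\ne0$, put $\omega=a/s$ and consider the system
\begin{equation}\label{eq:osc}
\dot\zeta=\ii\zeta,\qquad \dot u_j=(\ii\omega_j-\kappa)u_j+\frac{\kappa}{1-\zeta},\qquad \dot a=0,\quad\dot\chi=0,\quad\dot\tau=0 .
\end{equation}
The quantity $s$ is conserved. The periodic solution for $u_j$ is given by
\begin{equation}\label{eq:U}
U_j(\zeta,a)=\kappa\int_0^\infty\frac{e^{(\ii\omega_j-\kappa)t}}{1-e^{-\ii t}\zeta}\,dt
=\frac{\kappa}{1-e^{2\pi(\ii\omega_j-\kappa)}}\int_0^{2\pi}\frac{e^{(\ii\omega_j-\kappa)t}}{1-e^{-\ii t}\zeta}\,dt .
\end{equation}
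The map $U$ is smooth on $\{s\neq0\}$, and along solutions of \eqref{eq:osc},
\begin{equation}\label{eq:contract}
\frac{d}{dt}\|u-U\|=-\kappa\|u-U\| .
\end{equation}
Define two non-negative polynomials by
\begin{align*}
\Sigma&=s^2+\|a\|^2+\sum_j(|u_j|^2-1)^2+(|\chi|^2-1)^2+(\tau-1)^2,\\
B&=\Sigma^{L+1}+s^{2L}\big(P(\omega)^2+(\mu\omega_2-\omega_1)^2\big).
\end{align*}
The factor $s^{2L}$ clears all denominators in $B$.

\begin{lemma}\label{lem:check}
(i) There is $\epsilon_0>0$ such that $\mu+|\mu|\kappa<\Omega$ at every point where $s\ne0$, $u=U$ and $B\le\epsilon_0\kappa$.

(ii) Fix a rational $\mu\in(0,\Omega)$. For all small $s>0$, system \eqref{eq:osc} has a periodic orbit $\Gamma_s$ with these values of $\mu$ and $s$, on which $\tau=1$ and $u=U$. As $s\to0$, we have $\Sigma=O(s^2)$ and $B=O(s^2\kappa)$ uniformly on $\Gamma_s$.
\end{lemma}

\noindent{\bfseries Proof.} (i) Take any sequence of points with $s\ne0$, $u=U$ and $B/\kappa\to0$. It suffices to show that the conclusion holds eventually. Since $B\ge s^2\kappa$, we have $s\to0$, and hence $\Sigma\to0$. So $a\to0$, $|U_j|\to1$ and $\mu$ is bounded. Also $P(\omega)\to0$ and $\mu\omega_2-\omega_1\to0$.

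Eventually $|1-e^{-\ii t}\zeta|\ge|s|/3$ for all $t$. So \eqref{eq:U} and $|U_j|\to1$ give $|1-e^{2\pi(\ii\omega_j-\kappa)}|=O(\kappa/|s|)$. An integer vector $n$ nearest to $\omega$ therefore satisfies $\|n-\omega\|=O(|s|^{2L-1})$. Since $\|\omega\|=O(1/|s|)$, the gradient of $P$ is $O(|s|^{1-L})$ between $\omega$ and $n$. Hence $P(n)=P(\omega)+O(|s|^L)\to0$. Eventually, then, $P(n)=0$ and $(n_1,n_2)\in\mathcal E$; in particular $n_2>0$. Finally, $\mu n_2-n_1\to0$ and $n_2\kappa\to0$. So eventually
\[
n_2(\mu+|\mu|\kappa)<n_1+1<\Omega n_2 .
\]

(ii) Write $\mu=n_1/n_2$ with $n_2$ so large that $(n_1,n_2)\in\mathcal E$, and extend this pair to a zero $n\in\Z_+^l$ of $P$. Fix $\chi$ with $|\chi|=1$ and real part $\mu$. Let $\Gamma_s$ be given by $a=sn$, $\tau=1$, $|\zeta|^2=1-s$ and $u=U$. Expanding the first integral in \eqref{eq:U} in a geometric series gives
\[
U_j=\sum_{i\ge0}\frac{\kappa\,\zeta^i}{\kappa+\ii(i-n_j)}=\zeta^{n_j}+O(\kappa/s).
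\]
Thus $|U_j|^2=1+O(s)$ and $\Sigma=O(s^2)$. Since $\omega=n$, we have $B=\Sigma^{L+1}=O(s^2\kappa)$. \qed

\medskip
We now move the system into an orthant. There are $d=3l+5$ real variables. Introduce linear coordinates $\xi\in\R^d$ such that $\tau=\sum_i\xi_i$ and the other real variables are $4d(\xi_i-\xi_d)$, $i<d$. On the compact set $\{\Sigma=0\}$ we have $\tau=1$, and the other variables lie in $[-1,1]$. Hence
\begin{equation}\label{eq:positive}
\Sigma(\xi)=0\quad\Longrightarrow\quad\xi_i\ge\frac1{2d}\ \mbox{ for all }i.
\end{equation}
In particular, $\Gamma_s$ lies in the open orthant for small $s$. Multiplying the vector field \eqref{eq:osc} by $\xi_1\cdots\xi_d\,s^2|1-\zeta|^2$ gives a system
\begin{equation}\label{eq:poly}
\dot\xi_i=\xi_iG_i(\xi),\qquad G_i\in\mathbb Q[\xi].
\end{equation}
It conserves $s$, $a$, $\chi$ and $\tau$. On the part of the open orthant where $s\ne0$, it is a time change of \eqref{eq:osc}.

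\paragraph{Step 2: the population}
Let $D$ bound the degrees of $G_1,\dots,G_d$, $B$ and $\kappa$. Let $\mathcal W$ be the set of words of length $1$ to $D$ in the letters $1,\dots,d$. For a word $\alpha$, let $|\alpha|$ be its length and let $\xi^\alpha$ be the product of the corresponding coordinates.

The population has six \emph{reference} types, one \emph{switch} type, and two types for each word. Let $\sigma$ be the total frequency of the reference types. When $\sigma>0$, write the frequencies of the reference types as $\sigma(\eta_j+1/6)$, that of the switch as $\sigma\theta$, and those of the two types attached to $\alpha$ as $\sigma y_\alpha$ and $\sigma v_\alpha$. Then $(\eta,\theta,y,v)$ are coordinates on $\{\sigma>0\}$, and
\begin{equation}\label{eq:sigma}
1/\sigma=1+\theta+\sum_\alpha y_\alpha+\sum_\alpha v_\alpha .
\end{equation}

We identify $\xi_i$ with the variable $y_i$ of the one-letter word $i$. Put $\rho_\alpha=0$ if $|\alpha|=1$, and put $\rho_\alpha=y_\alpha-y_{\alpha'}y_i$ if $\alpha$ is the word $\alpha'$ followed by the letter $i$. So $\rho=0$ if and only if $y_\alpha=\xi^\alpha$ for all $\alpha$. Given a polynomial $Q(\xi)$ of degree at most $D$, write each of its non-constant monomials as some $\xi^\alpha$ and replace it by $y_\alpha$. This gives an affine function $\tilde Q(y)$, which equals $Q(\xi)$ when $\rho=0$.

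Let $R=2+D+\#\mathcal W$. For positive rational parameters $\epsilon$ and $K$, chosen in Step 3, define
\begin{align*}
\Pi&=(R\sigma-1)^2+\sigma^2\big(\tilde B^2+\|v-\one\|^2+(\theta-1)^2+\|\eta\|^2\big),\\
F&=\epsilon^2\sigma^2\tilde\kappa^2-\Pi,\qquad\qquad r_*=R\sigma\mu(\xi)+KF .
\end{align*}
The fitnesses are
\[
\begin{array}{ll}
r_*&\mbox{for the reference types},\\
r_*+F&\mbox{for the switch},\\
r_*+\sigma^2\big(\sum_{i\in\alpha}\tilde G_i-\rho_\alpha\big)\quad&\mbox{for the type with frequency }\sigma y_\alpha,\\
r_*+\sigma^2\rho_\alpha&\mbox{for the type with frequency }\sigma v_\alpha,
\end{array}
\]
where the sum runs over the letters of $\alpha$ with multiplicity. The quantities $\sigma$, $\sigma\eta$, $\sigma\theta$, $\sigma y$ and $\sigma v$ are linear in $x$, and $\mu$ is linear in $\xi$. So $\Pi$, $F$ and the fitnesses are polynomials in $x$ of degree at most two with rational coefficients, defined on all of $S$. We realize these fitnesses by a three-player process with rational coefficients, using identical birth rates and identical death rates for the six reference types.

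From now on, $f$ is the growth rate of this process without harvesting. The flow \eqref{eq:ode} depends continuously on $\epsilon$ and does not depend on $K$ or $h$. On $\{\sigma>0\}$ it reads
\begin{equation}\label{eq:flow}
\dot\eta=0,\quad\dot\theta=\theta F,\quad
\dot y_\alpha=\sigma^2y_\alpha\Big(\sum_{i\in\alpha}\tilde G_i-\rho_\alpha\Big),\quad
\dot v_\alpha=\sigma^2v_\alpha\rho_\alpha .
\end{equation}
Where all $y_\alpha$ are positive, put $\gamma_\alpha=y_\alpha/\xi^\alpha$. Then $\gamma_\alpha=1$ for $|\alpha|=1$. For longer words, $\rho_\alpha=\xi^\alpha(\gamma_\alpha-\gamma_{\alpha'})$ and
\begin{equation}\label{eq:gamma}
\dot\gamma_\alpha=-\sigma^2y_\alpha(\gamma_\alpha-\gamma_{\alpha'}).
\end{equation}

\paragraph{Step 3: the invariant measures}
Let $\partial_1\subset S$ be the set where $\sigma=0$ or the switch is absent. Let $\partial_2$ be the set where one of the $y$-types is absent. Both sets are compact and invariant.

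We claim that, for small $\epsilon$,
\begin{equation}\label{eq:boundary}
F<0\mbox{ on }\partial_1,\qquad\mbox{and}\qquad\int F\,d\m<0\mbox{ for every invariant $\m$ on }\partial_2 .
\end{equation}
The first statement holds because $\Pi>0$ on $\partial_1$. Suppose that the second fails along a sequence $\epsilon\to0$. The corresponding measures have $\int\Pi\,d\m\to0$. A weak limit point is invariant for the flow with $\epsilon=0$, and its support is an invariant subset of $\partial_2\cap\{\Pi=0\}$. On this support $\sigma=1/R$ and $v=\one$, so $\rho=0$ by \eqref{eq:flow}. Then $B(\xi)=\tilde B=0$, and \eqref{eq:positive} gives $y_\alpha=\xi^\alpha>0$ for all $\alpha$. This is impossible in $\partial_2$, and the claim follows.

Fix a positive rational $\epsilon\le\min\{\epsilon_0,1\}$ satisfying \eqref{eq:boundary}. Since $f-KF$ does not depend on $K$, we can then fix $K$ so large that $f<0$ on $\partial_1$. This completes the definition of the process.

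\begin{lemma}\label{lem:below}
If $\m$ is invariant and $\m(\sigma>0,\,\eta=0)=0$, then $\int f\,d\m<\Omega$.
\end{lemma}

\noindent{\bfseries Proof.} By ergodic decomposition, we may assume that $\m$ is ergodic. If $\m(\partial_1)=1$, then $\int f\,d\m<0$. Otherwise, Lemma~\ref{lem:erg} applies to the switch and to some reference type. It gives
\begin{equation}\label{eq:balance}
\int F\,d\m=0,\qquad\int f\,d\m=\int R\sigma\mu\,d\m .
\end{equation}
By \eqref{eq:boundary} and ergodicity, $\m(\partial_2)=0$.

Almost every point is recurrent, and a continuous function cannot decrease strictly along a recurrent orbit. If $\gamma_{\alpha'}=1$ along an orbit, then \eqref{eq:gamma} shows that $|\gamma_\alpha-1|$ decreases strictly unless it vanishes. By induction on $|\alpha|$, we get $\gamma_\alpha=1$ for all $\alpha$, almost everywhere. So $\rho=0$, and $\xi$ follows \eqref{eq:poly} at speed $\sigma^2$. By ergodicity, $s$, $\kappa$ and $\mu$ are constant almost everywhere. Since $\eta\ne0$ almost everywhere, \eqref{eq:balance} gives
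\begin{equation}\label{eq:budget}
0<\int\Pi\,d\m=\epsilon^2\kappa^2\int\sigma^2d\m .
\end{equation}
Hence $s\ne0$. By \eqref{eq:contract} and recurrence, $u=U$ almost everywhere. Since $\Pi\geq\sigma^2B^2$, \eqref{eq:budget} shows that $B\le\epsilon\kappa$ on a set of positive measure. So $\mu+|\mu|\kappa<\Omega$ by Lemma~\ref{lem:check}(i). Finally, \eqref{eq:budget} and the Cauchy--Schwarz inequality give $\int|R\sigma-1|\,d\m\le\kappa$. By \eqref{eq:balance}, $\int f\,d\m\le\mu+|\mu|\kappa<\Omega$. \qed

\paragraph{Step 4: extinction for $h\ge\Omega$}
The harvested process is again a three-player process, with growth rate $f-h$. We argue almost surely on $\{\Su\ne\emptyset\}$. Let $\m$ be a limit point of the occupation measures. Since $\log|Z(t)|\ge0$, Lemma~\ref{lem:path}(ii) shows that $\m$ is invariant and that $\int f\,d\m\ge h\ge\Omega$.

If no reference type survives, then $\m(\sigma=0)=1$. Otherwise, Lemmas~\ref{lem:path}(i) and~\ref{lem:neutral} show that $\m$ is carried by the closed set $\{\|\sigma\eta\|\ge\delta\sigma\}$ for some $\delta>0$. In both cases Lemma~\ref{lem:below} gives $\int f\,d\m<\Omega$, a contradiction. Hence $\P[\Su\ne\emptyset]=0$.

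\paragraph{Step 5: survival for $h<\Omega$}
Choose a rational $\mu^*\in(h,\Omega)$. By Lemma~\ref{lem:check}(ii), there is a periodic orbit $\Gamma$ in the open orthant on which
\[
\mu=\mu^*,\qquad\tau=1,\qquad u=U,\qquad B<\epsilon\kappa,\qquad(1-\kappa)\mu>h .
\]
Let $s^*,a^*,\chi^*,\kappa^*$ be the constant values of $s,a,\chi,\kappa$ on $\Gamma$. The set
\[
\mathcal K_0=\{\xi\in\Gamma,\ \rho=0,\ v=\one,\ \eta=0,\ 1\le\theta\le1+\kappa^*\}
\]
is compact and lies in the interior of $S$. On it, $\sum_\alpha y_\alpha=\tau+\dots+\tau^D=D$. So \eqref{eq:sigma} gives $R\sigma-1=-\sigma(\theta-1)$, and therefore
\[
R\sigma\mu>h,\qquad F=\sigma^2\big(\epsilon^2\kappa^2-B^2-2(\theta-1)^2\big)\qquad\mbox{on }\mathcal K_0 .
\]
In particular, $F>0$ on $\mathcal K_0\cap\{\theta=1\}$ and $F<0$ on $\mathcal K_0\cap\{\theta=1+\kappa^*\}$.

We can thus choose an open neighborhood $O$ of $\mathcal K_0$, with closure in the interior of $S$, and constants $c_0,\lambda_0>0$, such that the following hold on $\overline O$:
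\begin{itemize}
\item $s>0$, $\ \sigma^2y_\alpha\ge c_0$ for all $\alpha$, and $R\sigma\mu-h\ge2\lambda_0$;
\item $F>0$ where $\theta\le1$, and $F<0$ where $\theta\ge1+\kappa^*$.
\end{itemize}
Put $\beta=c_0/(2d)$ and $\Psi=\sum_\alpha\beta^{|\alpha|}|\gamma_\alpha-1|$. Each word has at most $d$ one-letter extensions, and $\sigma^2y_\alpha\le1$. So \eqref{eq:gamma} gives $\dot\Psi\le-c_0\Psi/2$ at almost every time along orbits in $O$. Define
\begin{align*}
V={}&\|(s-s^*,\,a-a^*,\,\chi-\chi^*,\,\tau-1,\,u-U)\|+\|v-\one\|\\
&+\|\eta\|+\dist(\theta,[1,1+\kappa^*])+C_1\Psi .
\end{align*}
On $O$, both $|\tilde G_i-G_i(\xi)|$ and $\|\rho\|$ are at most a constant times $\Psi$. The first term of $V$ does not increase along \eqref{eq:poly}, by \eqref{eq:contract}. Hence, along \eqref{eq:flow}, the first two terms have derivative at most a constant times $\Psi$. The third term is constant. The fourth does not increase, by the signs of $F$. For $C_1$ large, $V$ is therefore non-increasing along orbits in $O$.

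On $\overline O$, the function $V$ vanishes exactly on $\mathcal K_0$. So for small $V_1>0$, the set $\{x\in O:V\le V_1\}$ is compact and forward invariant. Finally, along the harvested flow $\phi_t$, the function
\[
\Lambda(z)=\log(\sigma|z|)-K\log\theta
\]
has derivative $r_*-h-KF=R\sigma\mu-h\ge2\lambda_0$. By Proposition~\ref{prop:survive} with $T=1$, all types survive with positive probability. This proves Theorem~\ref{thm:three}. \qed

\begin{remark}\label{rem:ode}
The threshold $\Omega$ is a stochastic effect. Every point with $\Sigma=0$, $\chi=1$, $\rho=0$, $v=\one$, $\theta=1$ and $\eta=0$ is an interior equilibrium with $f=1$. So for $\Omega\le h<1$ the mean flow has exponentially growing solutions, although the population dies out almost surely.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Permanent faces and hypercycles}

The sufficient condition of \citet{FS} turns out to be necessary.

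\begin{corollary}
In the model \eqref{eq:FSW} with all types initially present, the population can establish if and only if some set $J$ satisfies the hypotheses of Theorem~\ref{thm:FS}.
\end{corollary}

\noindent{\bfseries Proof.} These hypotheses include an equilibrium with positive growth, so they imply establishment by Theorem~\ref{thm:criterion}. Conversely, if the population can establish, there is a core $J$ with $\lambda(J)>0$. Take $\hat x$ and $p$ from \eqref{eq:equalize}. Then $f(\hat x)=\lambda(J)>0$. At every equilibrium $x\in\partial S_J$, we have $f(x)\le\lambda(\supp x)<\lambda(J)=p^TWx$. \qed

\medskip
As an example, consider the hypercycle with $k\ge2$ types, all initially present. Type $i-1$ catalyzes the reproduction of type $i$, with indices taken modulo $k$. So $(Wx)_i=b-d+c_ix_{i-1}$ with $c_i>0$. Every non-empty proper subset contains a type without its catalyst, and hence has value $b-d$. The full set is a core, with
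\[
\lambda=b-d+\Big(\sum_i1/c_i\Big)^{-1},\qquad p_i=\hat x_{i-1}=\frac{1/c_i}{\sum_j1/c_j}.
\]
The hypercycle can therefore establish if and only if $\lambda>0$. For $c_i=2\nu$, \citet{FS} proved the ``if'' part. When $b\le d$, Theorem~\ref{thm:growth} describes almost every surviving trajectory. All types survive, each abundance stays within constant factors of $e^{\lambda t}$, and $e^{-\lambda t}\prod_iZ_i(t)^{p_i}$ converges. This includes the case $k\ge5$, in which $\hat x$ is unstable \citep[Chapter 12]{HS}.

\subsection{Symmetric games and computational complexity}

Symmetric fitness matrices arise from selection at one diploid locus. For symmetric $W$, a maximizer of $x^TWx$ on $S_I$ is an equilibrium, by the Lagrange multiplier rule. Theorem~\ref{thm:criterion} gives
\begin{equation}\label{eq:sym}
\lambda(I)=\max_{x\in S_I}x^TWx .
\end{equation}
So establishment is possible exactly when some mixture of the founding types has positive mean fitness. This special case already determines the complexity of the criterion.

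\begin{corollary}
Given a model \eqref{eq:FSW} with rational parameters and one founder of each type, deciding whether the population can establish is NP-complete.
\end{corollary}

\noindent{\bfseries Proof.} A set $J$ with $\val(J)>0$ is a certificate, and it can be checked by linear programming. For hardness, take a graph with clique number $\mathrm{cl}$ and an integer $n\geq1$. Let $(b_{ij})$ be its adjacency matrix, and put $d_{ij}=0$, $\nu=1/2$, $b=1$ and $d=2-1/n$. The theorem of \citet{MS} states that $\max_{x\in S}\sum_{i,j}b_{ij}x_ix_j=1-1/\mathrm{cl}$. By \eqref{eq:sym}, $\lambda=1/n-1/\mathrm{cl}$. So the population can establish if and only if the graph has a clique with more than $n$ vertices. \qed

\section{Appendix}

We prove the estimates of Section~\ref{sec:key}. Constants may change from line to line.

\subsection{Proof of Lemma~\ref{lem:erg}}

The sets $S_J^\circ$ form a finite invariant partition of $S$, so one of them has full measure. For $x$ in this set and $i\in J$,
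\[
\int_0^t(r_i-f)(x.s)\,ds=\log(x.t)_i-\log x_i .
\]
For almost every $x$, the right side tends to zero along some sequence $t\to\infty$, by Poincar\'e recurrence. Birkhoff's theorem gives $\int(r_i-f)\,d\m=0$. \qed

\subsection{Proof of Lemma~\ref{lem:path}}

While $Z_i>0$, a further change of $Z_i$ occurs almost surely. By (H1) and (H2), it equals $-1$ with conditional probability at least $c/C$. So from any state with $z_i\le n$, type $i$ is lost with probability at least $(c/C)^n$. By L\'evy's zero--one law, $Z_i(t)\to\infty$ almost surely on $\{i\in\Su\}$.

Put $Y_i=\log(Z_i\vee1)$. It changes at rate at most $CZ_i$, by steps of size at most $C/(Z_i\vee1)$. Taylor's formula and (H3) give
\begin{equation}\label{eq:gen}
\LL Y_i=r_i(x)+O(1/z_i)\qquad\mbox{for }z_i\ge1 .
\end{equation}
The martingale $M_i(t)=Y_i(t)-Y_i(0)-\int_0^t\LL Y_i\,ds$ satisfies
\begin{equation}\label{eq:bracket}
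\langle M_i\rangle_t\le C\int_0^t\frac{ds}{Z_i(s)\vee1}.
\end{equation}
So $M_i(t)=o(t)$ almost surely, and $M_i$ converges on $\{\langle M_i\rangle_\infty<\infty\}$. This proves (i).

In the same way, for $z\ne0$ and smooth $\varphi:S\to\R$,
\[
\LL\log(|z|\vee1)=f(x)+O(1/|z|),\qquad\LL\varphi(x)=\nabla\varphi(x)\cdot g(x)+O(1/|z|),
\]
where we give $\varphi(x)$ the value $0$ at $z=0$. The associated martingales have brackets $O(t)$, so they are $o(t)$. This proves the first part of (ii). Using a countable $C^1$-dense family of functions $\varphi$, it also shows that every limit point $\m$ satisfies $\int\nabla\varphi\cdot g\,d\m=0$ for all smooth $\varphi$. Applied to $x\mapsto\varphi(x.t)$, this identity says that $\frac{d}{dt}\int\varphi(x.t)\,d\m=0$. Hence $\m$ is invariant. \qed

\subsection{Proof of Lemma~\ref{lem:track}}

By the Markov property, take $n=0$ and $Z(0)=z$ with support $J$. For $y\in\R^J$, let $H_i(y)$ be the value of $r_i$ at the point of $S_J$ proportional to $(e^{y_j})_{j\in J}$. The map $H$ is bounded and globally Lipschitz, and $(\log\phi_t(z)_i)_{i\in J}$ solves $\dot y=H(y)$.

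Let $Y=(Y_i)_{i\in J}$. Replacing the zero coordinates of $Z$ in $J$ by ones changes the frequencies by $O(1/|Z|)$. So \eqref{eq:gen} gives
\[
\LL Y_i=H_i(Y)+O\big(1/(Z_i\vee1)\big).
\]
This also holds when $Z_i=0$, because $H$ is bounded. By Gronwall's inequality,
\[
\Delta_0\le C_T\sum_{i\in J}\Big(\sup_{t\le T}|M_i(t)|+\int_0^T\frac{dt}{Z_i(t)\vee1}\Big).
\]
By (H1), $\LL(z_i\vee1)^{-1}\le C(z_i\vee1)^{-1}$, and so $\E[(Z_i(t)\vee1)^{-1}]\le e^{Ct}/z_i$. Each integral above is at most $T$, so its second moment is at most $C_T/z_i$. The same bound holds for the martingale term, by \eqref{eq:bracket} and Doob's inequality. \qed

\subsection{Proof of Proposition~\ref{prop:survive}}

By compactness of $\mathcal K$, there are $\delta_*\in(0,1)$ and $C_*$ with the following property. Suppose that $z/|z|\in\mathcal K$, that $z'$ has support $J$, and that $\max_{i\in J}|\log z_i'-\log z_i|\le\delta\le\delta_*$. Then $z'/|z'|\in O$, and both $V$ and $\Lambda$ change by at most $C_*\delta$ from $z$ to $z'$.

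Choose a rational point $x^0\in O$ with $V(x^0)<V_1$, and a large integer $N$ such that $z^0=Nx^0\in\Z_+^k$. By (H2), the chain reaches $z^0$ with positive probability, so we may assume that $Z(0)=z^0$. Put
\[
\delta_n=(Ne^{n\lambda_0})^{-1/4},\qquad A_n=\{\Delta_j\le\delta_j\mbox{ for all }j<n\}.
\]
Take $N$ so large that $\delta_0\le\delta_*$, $C_*\delta_0\le\lambda_0$ and $V(x^0)+C_*\sum_j\delta_j\le V_1$. We claim that on $A_n$ we have $X(nT)\in O$ and
\[
V(X(nT))\le V(x^0)+C_*\sum_{j<n}\delta_j,\qquad\Lambda(Z(nT))\ge\Lambda(z^0)+n\lambda_0 .
\]
Suppose that this holds for $n$. Then $X(nT)\in\mathcal K$, and so
\begin{equation}\label{eq:large}
\min_{i\in J}Z_i(nT)\ge c_1Ne^{n\lambda_0}=c_1\delta_n^{-4},
\end{equation}
with $c_1>0$ independent of $n$ and $N$. For $N$ large, the coordinates of $\phi_T(Z(nT))$ in $J$ all exceed $e$. Hence no type is lost in the next block if $\Delta_n\le\delta_n$. Since $X(nT).T\in\mathcal K$, the hypotheses and the first paragraph give the claim for $n+1$.

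By \eqref{eq:large}, Lemma~\ref{lem:track} and Chebyshev's inequality, $\P[A_n\setminus A_{n+1}]\le C_T\delta_n^2/c_1$. The sum of these bounds is less than one for large $N$. So $\bigcap_nA_n$ has positive probability, and $\Su=J$ on this event. \qed

\subsection{Proof of Lemma~\ref{lem:neutral}}

The argument resembles the Lyapunov function proof of transience for zero-drift walks in \citet{PPS}. Put $p_j=\eta_j+1/6$ and $p^*=\max_jp_j$. Given that $N$ jumps to $N\pm1\geq1$, the type involved is $j$ with probability $p_j$, and $\eta$ changes by
\[
\delta=\pm\frac{e_j-p}{N\pm1}.
\]
For either sign, $\delta$ has mean zero. So $\eta$, kept at its last value if $N$ reaches zero, is a bounded martingale, and it converges. Moreover,
\[
\E\|\delta\|^2=\frac{1-\|p\|^2}{(N\pm1)^2}\ge\frac{1-p^*}{(N\pm1)^2},\qquad
\E\langle\eta,\delta\rangle^2\le\frac{p^*\|\eta\|^2}{(N\pm1)^2}.
\]

Let $A=\|\eta\|^2+N^{-3/2}$, and let $A'$ be its value after the jump. Then
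\[
A'-A=2\langle\eta,\delta\rangle+\|\delta\|^2+O(N^{-5/2}).
\]
Since $\sqrt A\ge N^{-3/4}$, we have $A'/A=1+O(N^{-1/4})$. As $N\to\infty$, uniformly in $\eta$,
\[
\E[A'-A]\ge\frac{1-p^*-o(1)}{N^2},\qquad\E[(A'-A)^2]\le\frac{(4p^*+o(1))A}{N^2}.
\]
Consequently,
\[
\E\Big[\frac1{A'}-\frac1A\Big]=\E\Big[-\frac{A'-A}{A^2}+\frac{(A'-A)^2}{A^2A'}\Big]\le\frac{-1+5p^*+o(1)}{A^2N^2}.
\]
This holds for births and deaths separately, and jumps of the other types do not change $A$. Hence $\LL(1/A)\le0$ on the set $\{p^*\le0.19,\ N\ge N_0\}$, for some $N_0$. Started in this set and stopped on leaving it, $1/A$ is a non-negative supermartingale, and so it is almost surely bounded. On the event $\{N\to\infty,\ \eta\to0\}$ we have $p^*\to1/6<0.19$. The chain then stays in the set after some integer time, while $1/A\to\infty$. This event therefore has probability zero. \qed

\end{document}
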